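# Quasi-associativity of Fusion for Quantum Affine Algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathbf U$ be a quantum affine algebra, $\mathcal O$ the category of its finitely generated smooth modules of a fixed level, and $\mathcal D$ the category of its finite-dimensional modules. Frenkel and Reshetikhin [FR] showed that products of intertwining operators attached to objects of $\mathcal D$ satisfy the quantum Knizhnik–Zamolodchikov equations. Adapting the methods of [KL], Kazhdan and Soibelman defined a fusion product $V\dot\otimes X$ for $V\in\mathcal O$, $X\in\mathcal D$. Their main theorem ([KS], 5.2.3, resting on 5.1.4 and 5.2.2) gives, for $X,Y$ in generic position, a functorial isomorphism
$$(V\dot\otimes X)\dot\otimes Y\simeq V\dot\otimes(X\otimes Y)$$
which satisfies the pentagon axiom.

Their proof compares two modules of coinvariants of an auxiliary Hopf algebra over $\mathbb C[t]$. It needs a decomposition theorem for that algebra, a deformation to generic weights, Verma filtrations and the finite length of objects of $\mathcal O$. For the last step it refers to [KL]. One ingredient, the meromorphy of the $R$-matrix, was simplified by Etingof and Moura [EM]. We know of no other proof of the theorem itself.

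Here we write the isomorphism down, and none of those tools is needed. A vector $m\in V\otimes X$ is an infinite sum of components $m^k\in V\dot\otimes X$. We send $m\otimes y$ to the value at $t=1$ of $\sum_k t^k\,m^k\otimes y$. A short computation gives a difference equation for this series. The equation continues the series to $t=1$ and shows that the resulting map is onto, and a count of dimensions shows that it is injective. The pentagon is the interchange of two summations. The result is Theorem 4.1.2. It holds for arbitrary weights and on both sides of the critical level. The two statements of [KS] about coinvariants are deduced from it in §5.

The fusion product, and the plan of continuing a formal series by a difference equation, come from [KS]. The spectral decomposition of §2 goes back to [KL] and is an analogue of the Casselman–Jacquet functor (cf. [Y]). The equation in 4.2 is a form of those in [FR] and [ABRR], and deriving such equations from the quantum Casimir is a known device (see [FR], [ES]). In §3 we follow the crossing-symmetry method of [EM], with a classical majorant argument. Obtaining associativity from convergent sums over intermediate states is the approach of the theory of vertex algebras [HLZ]. The only results we use without proof are the standard facts from [L] recalled in §1.

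## §1. The algebra and the Sugawara operator

### 1.1 Notation

**1.1.1** Fix an irreducible affine Cartan datum with simple roots $\alpha_i$, where $(\alpha_i,\alpha_i)=2d_i$ and $d_i\in\mathbb Z_{>0}$. For $\nu=\sum\nu_i\alpha_i$ put $|\nu|=\sum\nu_id_i$. Let $\mathfrak h^*$ be the complex span of the roots modulo the radical of the form. Fix $q$ with $0<|q|<1$, and a logarithm of $q$.

Let $\mathbf U$ be the Hopf algebra of [L], 3.1, at $v=q$. It is generated by $E_i$, $F_i$ and $K_\nu$, where $\nu$ is in the root lattice and $K_\nu$ is the $\widetilde K_\nu$ of [L]. With $K_i=K_{\alpha_i}$,
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad S(F_i)=-F_iK_i .$$
The subalgebras $\mathbf U^+$ and $\mathbf U^-$ generated by the $E_i$ and by the $F_i$ are graded by giving $E_i,F_i$ degree $d_i$. On $\mathbf U^-_j$ we have $S^2=q^{2j}$. Let $\mathbf B$ be the Hopf subalgebra generated by $\mathbf U^-$ and the $K_\nu$. We use the triangular decomposition ([L], 3.2).

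**1.1.2** A *module of level* $\zeta\in\mathbb C^*$ over $\mathbf U$ or $\mathbf B$ is a module $M=\bigoplus_{\lambda\in\mathfrak h^*}M[\lambda]$ in which $E_i$ and $F_i$ shift weights by $\alpha_i$ and $-\alpha_i$, and $K_\nu$ acts on $M[\lambda]$ by $\zeta^{|\nu|}q^{(\nu,\lambda)}$. Morphisms preserve weights. Let $\mathcal D$ be the category of finite-dimensional $\mathbf U$-modules of level $1$. We fix $\zeta$ such that
$$p=(\zeta q)^2\quad\text{satisfies}\quad |p|\ne1,$$
and denote by $\tau$ that one of $p,p^{-1}$ for which $|\tau|<1$.

A module is *smooth* if each vector is killed by $\mathbf U^+_{\ge n}$ for some $n$. Let $\mathcal O$ be the category of finitely generated smooth $\mathbf U$-modules of level $\zeta$. Its objects are the quotients of *generalized Verma modules*, that is, of modules induced from finite-dimensional smooth modules over the positive Borel subalgebra. A generalized Verma module is free of finite rank over $\mathbf U^-$.

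**Remark.** In the notation of [KS], $\zeta=z^d$, and our variable $t$ is the $d$-th power of theirs. Their modules become modules in our sense after a choice of logarithms of the weights; their extra Cartan generators act through the weight grading. Their assumption on the level is $|p|>1$.

### 1.2 The quasi-$R$-matrix

**1.2.1** Write the quasi-$R$-matrix ([L], 4.1) as $\sum_a f_a\otimes e_a$, where $f_a\in\mathbf U^-$ and $e_a\in\mathbf U^+$ have weights $-\nu_a$ and $\nu_a$. There are finitely many terms of each weight, and the term of weight zero is $1\otimes1$. Put $|a|=|\nu_a|$ and $K_a=K_{\nu_a}$. By [L], 4.2.2, the following hold in each weight $\nu_c=\nu_a+\nu_b$:
$$\sum_c\Delta(f_c)\otimes e_c=\sum_{a,b}f_b\otimes f_aK_b^{-1}\otimes e_ae_b, \tag{1}$$
$$\sum_cf_c\otimes\Delta(e_c)=\sum_{a,b}f_af_b\otimes e_aK_b\otimes e_b. \tag{2}$$

**1.2.2** The quantum Casimir $\Omega=\sum_aS(f_a)e_a$ satisfies $K_i\Omega E_i=K_i^{-1}E_i\Omega$ and $\Omega F_i=F_iK_i\Omega K_i$. These identities hold modulo $\mathbf U^-_{\ge n}\mathbf U$ for every $n$, and also on every smooth module ([L], 6.1.1). Let $G$ act on vectors of weight $\lambda$ by $q^{(\lambda,\lambda)}$. The *Sugawara operator* is $T=\Omega G$. At level $\zeta$ the identities become
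$$TF_i=p^{d_i}F_iT,\qquad TE_i=p^{-d_i}E_iT. \tag{3}$$

The *degree* of $\ell\in\mathbb C^*$ is the integer part of $\log|\ell|/\log|p|$. If $T$ acts on a space $L$, we write $L^k$ for the sum of its generalized eigenspaces with eigenvalues of degree $k$. By (3), $F_i$ raises degrees by $d_i$ and $E_i$ lowers them by $d_i$.

**1.2.3** Any $V\in\mathcal O$ has a finite filtration whose quotients are highest weight modules. If $v$ is a highest weight vector of weight $\lambda$, then $T$ acts on $\mathbf U^-_jv$ by $q^{(\lambda,\lambda)}p^j$. Hence $V$ is the union of the finite-dimensional subspaces $V'=\bigoplus_{k\le l}V^k$. Each $V'$ is stable under $\mathbf U^+$, the $K_\nu$ and $\Omega$, and $\Omega$ is invertible on it.

## §2. The fusion product

### 2.1 Completions

**2.1.1** For a $\mathbf U$-module $M$ of level $\zeta$ put
$$M_{(n)}=\mathbf U^-_{\ge n}M,\qquad M_n=M/M_{(n)},\qquad \widehat M=\varprojlim M_n .$$
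Each $M_n$ is a $\mathbf B$-module. Since $E_iM_{(n+d_i)}\subset M_{(n)}$, the algebra $\mathbf U$ acts on $\widehat M$. The series $T$ defines a map $M\to\widehat M$. By (3) it induces compatible operators on all the $M_n$, and so acts on $\widehat M$.

**2.1.2 Proposition.** *Suppose that $\dim M_1<\infty$.*

*a) The $M_n$ are finite-dimensional. For each $k$ the spaces $(M_n)^k$ stabilize to a space $N^k$, which is zero for $k\ll0$, and $\widehat M=\prod_kN^k$.*

*b) The submodule $N=\bigoplus_kN^k$ of $\widehat M$ belongs to $\mathcal O$, and $N_n=M_n$ for all $n$.*

*c) If $M$ is free over $\mathbf U^-$, then $N$ is free of the same rank.*

*Proof.* a) The space $M_{(j)}/M_{(j+1)}$ is a quotient of $\mathbf U^-_j\otimes M_1$, and $T=G$ on $M_1$. By (3), the eigenvalues of $T$ on this space are $p^j$ times eigenvalues of $G$ on $M_1$. So their degrees differ from $j$ by a bounded amount.

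b) Choose finitely many homogeneous generators $u_l$ of the right ideal $\mathbf U^-_{\ge n}$ of $\mathbf U^-$. For $n'\ge n$ the kernel of $M_{n'}\to M_n$ is $\sum u_lM_{n'}$. Taking the part of degree $k$, with $n'$ large, we get $N_n=M_n$. The degrees in $N$ are bounded below. Therefore $N$ is smooth, and it is generated over $\mathbf U^-$ by homogeneous lifts of a basis of $N_1$.

c) We have just obtained a surjection $(\mathbf U^-)^r\to N$ with $r=\dim M_1$. Since $N_n=M_n$, it is bijective modulo $\mathbf U^-_{\ge n}$ for every $n$, by dimension. So it is injective. ∎

We write $J(M)=N$, and $m^k\in N^k$ for the components of $m\in\widehat M$. The operator $T_0$ equal to $p^{-k}T$ on $N^k$ is, by (3), an automorphism of the $\mathbf U$-module $N$.

### 2.2 Fusion

**2.2.1** Let $V\in\mathcal O$ and $X\in\mathcal D$. For $u\in\mathbf U^-$ of weight $-\nu$, the vector $u(v\otimes x)$ equals $uv\otimes K_\nu^{-1}x$ plus terms $u'v\otimes x'$ with $u'\in\mathbf U^-$ of smaller degree. Hence, if a subspace $V'$ generates $V$ over $\mathbf U^-$, then $V'\otimes X$ generates $V\otimes X$. If $V'$ generates freely, so does $V'\otimes X$. In particular $\dim(V\otimes X)_1<\infty$.

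**Definition** ([KS], 3.3.17). $V\dot\otimes X=J(V\otimes X)$.

**2.2.2 Lemma.** *Let $V=V_0/R$ with $V_0\in\mathcal O$, and let $R'$ run over the finitely generated submodules of $R$. Then the sequence*
$$\textstyle\bigoplus_{R'}R'\dot\otimes X\to V_0\dot\otimes X\to V\dot\otimes X\to0$$
*is exact.*

*Proof.* The sequence $\bigoplus(R'\otimes X)_n\to(V_0\otimes X)_n\to(V\otimes X)_n\to0$ is exact and commutes with $T$. Take its part of degree $k$, with $n$ so large that the last two terms have stabilized. It remains to note that $(R'\dot\otimes X)^k$ maps onto $((R'\otimes X)_n)^k$. ∎

## §3. Generic position

### 3.1 A convergence lemma

**3.1.1 Lemma.** *Let $0<|c|<1$. Suppose that a formal series $\Psi(t)=\sum_{j\ge0}\Psi_jt^j$ with coefficients in $\mathbb C^r$ satisfies*
$$\Psi(t)=\Phi(t,\Psi(ct)),$$
*where $\Phi$ is holomorphic near $(0,\Psi_0)$. Then $\Psi$ converges near $0$. If $\Phi$ and the $\Psi_j$ depend holomorphically on a parameter, the convergence is locally uniform in the parameter.*

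*Proof.* We may assume $\Psi_0=0$, so that $\Phi(0,0)=0$. Put $g_n(x)=\sum_{j\le n}\|\Psi_j\|x^j$, using the $\ell^1$-norm. Majorizing the Taylor series of $\Phi$, we find $\gamma,\varepsilon>0$, independent of $n$, such that
$$g_n(x)\le\gamma\,\big(x+g_n(|c|x)\big)\qquad\text{whenever }0\le x\le\varepsilon\text{ and } g_n(x)\le\varepsilon .$$
Choose $l$ with $\gamma|c|^l\le\frac12$. Since $g_n(|c|x)\le g_l(x)+|c|^lg_n(x)$, the same conditions imply $g_n(x)\le2\gamma(x+g_l(x))$.

Choose $0<x_0\le\varepsilon$ with $2\gamma(x_0+g_l(x_0))<\varepsilon$. The continuous function $g_n$ vanishes at $0$ and cannot take the value $\varepsilon$ on $[0,x_0]$. So $g_n(x_0)<\varepsilon$ for all $n$. All the constants can be chosen locally uniformly in a parameter. ∎

### 3.2 The $R$-matrix

**3.2.1** For $X\in\mathcal D$ and a finite-dimensional $\mathbf B$-module $Y$ of level $1$, put
$$\Theta_{X,Y}(t)=\sum_at^{|a|}e_a\otimes f_a\in\operatorname{End}(X\otimes Y)[[t]].$$
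Up to constant invertible factors this is the braiding of [KS].

**Proposition.** *The series $\Theta=\Theta_{X,Y}$ converges near $0$ and extends meromorphically to $\mathbb C$.*

*Proof.* Apply the two antipode axioms $S(u_{(1)})u_{(2)}=\epsilon(u)=S^{-1}(u_{(2)})u_{(1)}$ to (1). After multiplying the component of weight $\nu$ by $K_\nu^{\pm1}$, we get
$$\sum_{a,b}e_ae_b\otimes S(f_b)f_aK_a=1,\qquad\sum_{a,b}e_ae_b\otimes K_a^{-1}S^{-1}(f_a)f_b=1 .$$
Define linear automorphisms of $\operatorname{End}X\otimes\operatorname{End}Y$ by $\kappa(g\otimes h)=g\otimes K_\nu h$ and $\kappa'(g\otimes h)=g\otimes hK_\nu$ for $g$ of weight $\nu$. Here $K_\nu=q^{(\nu,\eta)}$ on $Y[\eta]$.

The second identity computes $\Theta^{-1}$. Since $S(f_a)=q^{2|a|}S^{-1}(f_a)$, it gives $\kappa(\Theta(q^2t)^{-1})=\sum t^{|a|}e_a\otimes S(f_a)$. The first identity says that this series is inverse to $\kappa'(\Theta(t))$ in $\operatorname{End}X\otimes(\operatorname{End}Y)^{op}$. Thus $\Theta(t)=\Phi(\Theta(q^2t))$ for a rational map $\Phi$ which is regular at $\Theta(0)=1$.

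By 3.1.1, $\Theta$ converges near $0$. The equation then extends it from any disc of radius $x$ to the disc of radius $x/|q|^2$, because the denominators do not vanish at $t=0$. ∎

**3.2.2 Definition.** Let $\Lambda_{X,Y}$ be the set of poles of $\Theta_{X,Y}^{\pm1}$. The pair $(X,Y)$ is *generic* if $\Lambda_{X,Y}$ does not meet $p^{\mathbb Z}$.

This is the condition of [KS], 5.1.1. The set $\Lambda^+_{X,Y}=\bigcup_{j\ge0}\tau^{-j}\Lambda_{X,Y}$ is closed and discrete in $\mathbb C$ and does not contain $0$. For a generic pair it does not meet $p^{\mathbb Z}$.

**3.2.3** Let $\Xi$ act by $q^{(\mu,\eta)}$ on a tensor product of vectors of weights $\mu$ and $\eta$. Identities (1) and (2) give
$$\Theta_{X,Y\otimes Z}=\Theta^{13}_{X,Z}\,\Xi_{13}^{-1}\,\Theta^{12}_{X,Y}\,\Xi_{13},\qquad\Theta_{X\otimes Y,Z}=\Theta^{13}_{X,Z}\,\Xi_{12}\,\Theta^{23}_{Y,Z}\,\Xi_{12}^{-1}. \tag{4}$$
So, for nonzero modules, the four pairs $(X,Y)$, $(Y,Z)$, $(X,Y\otimes Z)$, $(X\otimes Y,Z)$ which occur in the pentagon are generic if and only if $(X,Y)$, $(Y,Z)$ and $(X,Z)$ are.

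## §4. The quasi-associativity isomorphism

### 4.1 The statement

**4.1.1** Let $V\in\mathcal O$ and $X,Y\in\mathcal D$. Put $M=V\otimes X$ and $N=V\dot\otimes X$. Square brackets denote classes in a quotient $(\ \cdot\ )_n$.

Suppose that a Laurent series $\sum c_kt^k$, with coefficients in a finite-dimensional space, is the expansion at $0$ of a meromorphic function on $\mathbb C$ which is regular at $1$. We then write $\sum^*_kc_k$ for its value at $1$. This operation commutes with linear maps.

**4.1.2 Theorem.** *a) For $m\in M$ and $y\in Y$, the series $\sum_kt^k[m^k\otimes y]$ with coefficients in $(N\otimes Y)_n$ is the expansion of a meromorphic function on $\mathbb C$. Its nonzero poles lie in $\Lambda^+_{X,Y}$.*

*b) If $(X,Y)$ is generic, the maps $m\otimes y\mapsto\sum^*_k[m^k\otimes y]$ induce a functorial isomorphism*
$$\sigma_{V,X,Y}:V\dot\otimes(X\otimes Y)\to(V\dot\otimes X)\dot\otimes Y .$$

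*c) If $(X,Y)$, $(Y,Z)$ and $(X,Z)$ are generic, then*
$$\sigma_{V\dot\otimes X,Y,Z}\circ\sigma_{V,X,Y\otimes Z}=(\sigma_{V,X,Y}\dot\otimes\mathrm{id}_Z)\circ\sigma_{V,X\otimes Y,Z}.$$

Thus $\sigma^{-1}$ is a quasi-associativity constraint satisfying the pentagon axiom.

### 4.2 The difference equation

**4.2.1** In this subsection $Y$ may be any finite-dimensional $\mathbf B$-module of level $1$. Suppose that we are given

- a finite-dimensional $\mathbf B$-module $L$ of level $\zeta$, killed by some $\mathbf U^-_{\ge n}$;
- a $\mathbf B$-morphism $\phi:N\otimes Y\to L$;
- an automorphism $C$ of the $\mathbf B$-module $L$ such that $\phi\circ(T_0\otimes1)=C\phi$.

The basic example is the projection onto $L=(N\otimes Y)_n$, with $C$ induced by $T_0$.

Fix $V'\subset V$ as in 1.2.3. Let $H$ be the finite-dimensional space of weight-preserving linear maps $V'\otimes X\otimes Y\to L$. Define $\Psi(t)\in H((t))$ by
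$$\Psi(t)(m\otimes y)=\sum_kt^k\phi(m^k\otimes y).$$

We need four operators. On $V'\otimes X$ we have $G$ and
$$\beta=\sum_bK_b\Omega e_b\otimes S(f_b).$$
The operator $\beta$ is invertible, since its leading term is $\Omega\otimes1$ and the other terms lower the degree in $V'$. Let $D$ act on $V'[\lambda]\otimes X[\mu]\otimes Y[\eta]$ by $q^{(\mu,2\lambda+\mu+\eta)}$. Finally, for $\psi\in H$ put
$$Q(t)\psi=\sum_at^{|a|}S(f_a)\circ\psi\circ(K_a\otimes e_a\otimes1).$$
By the assumption on $L$, the operator $Q(t)$ is a unipotent polynomial in $t$, so its inverse is also a polynomial.

**4.2.2 Proposition.** *We have $C\,\Psi(pt)=A(t)\Psi(t)$, where*
$$A(t)\psi=\big(Q(t)(\psi\circ\beta)\big)\circ D\,\Theta_{X,Y}(pt)\,D^{-1}\circ G .$$

*Proof.* For $v\in V'$ and $x\in X$, identity (1) gives
$$\sum_cS(f_c)\cdot(e_cv\otimes x)=\sum_{a,b}K_bS(f_a)e_ae_bv\otimes S(f_b)x=\beta(v\otimes x).$$
Hence, by (2), we have in $\widehat M$
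$$\Omega(v\otimes x)=\sum_{a,b}S(f_b)S(f_a)\cdot(e_aK_bv\otimes e_bx)=\sum_cS(f_c)\cdot\beta(K_cv\otimes e_cx). \tag{5}$$

Let $v,x,y$ have weights $\lambda,\mu,\eta$, and put $g=q^{(\lambda+\mu,\lambda+\mu)}$. Multiply (5) by $g$ and apply the map $m\mapsto\sum_kt^k\phi(m^k\otimes y)$. Since $T=p^kT_0$ on $N^k$, the left side becomes $C\Psi(pt)(v\otimes x\otimes y)$.

On the right side $S(f_c)$ raises degrees by $|c|$. We move it past $\phi$ by the Hopf algebra identity
$$S(f)w\otimes y=S(f_{(2)})\cdot\big(w\otimes S^2(f_{(1)})y\big)$$
and use (1) once more. The result is
$$g\sum_{a,b}t^{|a|+|b|}K_bS(f_a)\,\Psi(t)\big(\beta(K_aK_bv\otimes e_ae_bx)\otimes S^2(f_b)y\big).$$
The sum over $a$ is the definition of $Q(t)$. So this equals
$$g\sum_bt^{|b|}K_b\,\big(Q(t)(\Psi(t)\circ\beta)\big)\big(K_bv\otimes e_bx\otimes S^2(f_b)y\big).$$
The outer $K_b$ acts in weight $\lambda+\mu+\eta$ and the inner one in weight $\lambda$, both at level $\zeta$. Together with $S^2(f_b)=q^{2|b|}f_b$ they contribute the factor $p^{|b|}q^{(\nu_b,2\lambda+\mu+\eta)}$. Finally,
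$$\sum_b(pt)^{|b|}q^{(\nu_b,2\lambda+\mu+\eta)}\,v\otimes e_bx\otimes f_by=D\,\Theta_{X,Y}(pt)\,D^{-1}(v\otimes x\otimes y).\qquad∎$$

**4.2.3 Proof of 4.1.2 a).** The operators $A(t)^{\pm1}$ are meromorphic, and holomorphic for $pt\notin\Lambda_{X,Y}$. Write the equation as $\Psi(t)=A'(t)\Psi(\tau t)$. Here $A'(t)=C^{-1}A(t/p)$ if $\tau=p^{-1}$, and $A'(t)=A(t)^{-1}C$ if $\tau=p$. In both cases $A'$ is holomorphic outside $\Lambda^+_{X,Y}$.

Let $k_0$ be a lower bound for the degrees in $N$. By 3.1.1 the power series $t^{-k_0}\Psi(t)$ converges near $0$. The formula
$$\Psi(t)=A'(t)A'(\tau t)\cdots A'(\tau^{j-1}t)\,\Psi(\tau^jt),\qquad j\gg0, \tag{6}$$
continues $\Psi$ to $\mathbb C$ with the stated poles. Since $V'$ was arbitrary, a) follows. ∎

### 4.3 Proof of 4.1.2 b)

**4.3.1** Put $\sigma(m\otimes y)=\sum_k^*[m^k\otimes y]$. These maps are compatible for different $n$, and so define $\sigma:M\otimes Y\to\widehat{N\otimes Y}$. Applying $E_i$ or $F_i$ to $m$ has the same effect on $\sum t^km^k$ as applying it to the coefficients, up to a power of $t$. That power equals $1$ at $t=1$, so $\sigma$ is $\mathbf U$-linear. It therefore induces maps
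$$\sigma_n:(M\otimes Y)_n\to(N\otimes Y)_n$$
which commute with $T$. They are functorial in $V$, $X$ and $Y$. It suffices to show that every $\sigma_n$ is bijective: then $\sigma$ identifies the two completions, and hence $J(M\otimes Y)$ with $J(N\otimes Y)$.

**4.3.2 Lemma.** *The map $\sigma_n$ is onto.*

*Proof.* Let $L=(N\otimes Y)_n$. Choose finitely many $w_l\in N^{k_l}$ and $y_l\in Y$ such that the classes $[w_l\otimes y_l]$ span $L$. Since $M$ is dense in $\prod N^k$, there are $m_l\in M$ whose images equal $w_l$ plus components of degree greater than $k_l$. Take $V'$ so large that all $m_l$ lie in $V'\otimes X$. Then
$$t^{-k_l}\Psi(t)(m_l\otimes y_l)\to[w_l\otimes y_l]\quad\text{as }t\to0 .$$
So $\Psi(t)$ is onto for all small $t\ne0$.

The image $L'$ of $\sigma_n$ is a $\mathbf B$-submodule of $L$. By genericity $A(p^j)$ is defined and invertible for all $j\in\mathbb Z$. It commutes with $C$ and preserves the space of maps with values in $L'$. Now $\Psi(1)$ takes values in $L'$, and
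$$C^{j+1}\Psi(p^{j+1})=A(p^j)\,C^j\Psi(p^j).$$
So $C^j\Psi(p^j)$ takes values in $L'$ for every $j\in\mathbb Z$. Choosing $j$ with $p^j$ small, we get $L'=L$. ∎

**4.3.3** Suppose that $V$ is a generalized Verma module. By 2.2.1 and 2.1.2 c), the modules $M\otimes Y$ and $N\otimes Y$ are free over $\mathbf U^-$ of the same finite rank. So $\sigma_n$ is a surjection between spaces of equal dimension, and is bijective.

In general write $V=V_0/R$, with $V_0$ a generalized Verma module. By 2.2.2, the maps $\sigma_n$ form a morphism from the exact sequence
$$\textstyle\bigoplus_{R'}(R'\otimes X\otimes Y)_n\to(V_0\otimes X\otimes Y)_n\to(V\otimes X\otimes Y)_n\to0$$
to the exact sequence
$$\textstyle\bigoplus_{R'}((R'\dot\otimes X)\otimes Y)_n\to((V_0\dot\otimes X)\otimes Y)_n\to((V\dot\otimes X)\otimes Y)_n\to0 .$$
It is onto on the first terms by 4.3.2, and bijective on the second terms. Hence it is bijective on the third terms. ∎

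### 4.4 Proof of 4.1.2 c)

**4.4.1** It is enough to compare the two sides as maps from $(V\otimes X\otimes Y\otimes Z)_n$ to $L=((N\dot\otimes Y)\otimes Z)_n$. Fix $m\in M$, $y\in Y$, $z\in Z$, and put
$$c_{kj}=[(m^k\otimes y)^j\otimes z]\in L .$$
The left side of c) sends $[m\otimes y\otimes z]$ to $\sum^*_k\sum^*_jc_{kj}$. Since $\sigma_{V,X,Y}((m\otimes y)^j)=\sum^*_k(m^k\otimes y)^j$, the right side sends it to $\sum^*_j\sum^*_kc_{kj}$. We show that both are the value at $(1,1)$ of one holomorphic function.

**4.4.2** Let $j_0$ be a lower bound for the degrees in $N\dot\otimes Y$. By a) for the triple $N,Y,Z$, the maps
$$\phi_s(w\otimes y\otimes z)=\sum_js^{j-j_0}[(w\otimes y)^j\otimes z],\qquad w\in N,$$
continue holomorphically to all $s\notin\Lambda^+_{Y,Z}$.

Let $Z(s)$ and $L(s)$ be the $\mathbf B$-modules obtained from $Z$ and $L$ by multiplying the action of $F_i$ by $s^{d_i}$. Since $F_i$ raises degrees by $d_i$, the map $\phi_s$ is a $\mathbf B$-morphism $N\otimes Y\otimes Z(s)\to L(s)$. It intertwines $T_0$ with the automorphism $C$ of $L$ which $T_0$ induces by functoriality.

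So 4.2.2 applies to $\phi_s$, with $Y\otimes Z(s)$ in place of $Y$. We have $\Theta_{X,Z(s)}(t)=\Theta_{X,Z}(st)$. By (4), the operators $A^{\pm1}$ are therefore holomorphic in $(t,s)$ wherever $pt\notin\Lambda_{X,Y}$ and $pst\notin\Lambda_{X,Z}$. Now use Lemma 3.1.1 with the parameter $s$, and then (6). They show that
$$h(t,s)=\sum_kt^{k-k_0}\phi_s(m^k\otimes y\otimes z)$$
converges near $t=0$, locally uniformly in $s\notin\Lambda^+_{Y,Z}$, and continues holomorphically to the open set
$$\mathcal U=\{(t,s):\ t\notin\Lambda^+_{X,Y},\ \ s\notin\Lambda^+_{Y,Z},\ \ st\notin\Lambda^+_{X,Z}\}.$$

**4.4.3** The set $\mathcal U$ contains the four points of $\{0,1\}^2$. It meets each of the lines $t=0$, $t=1$, $s=0$, $s=1$ in the complement of a closed discrete set, and such a complement is connected.

The Taylor coefficients of $h(t,1)$ at $t=0$ are the sums $\sum_j^*c_{kj}$. Hence $h(1,1)=\sum_k^*\sum_j^*c_{kj}$.

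On the other hand, the coefficient of $s^{j-j_0}$ in the expansion of $h$ along $s=0$ is holomorphic in $t\notin\Lambda^+_{X,Y}$, with Taylor series $\sum_kc_{kj}t^{k-k_0}$. So the Taylor coefficients of $h(1,s)$ at $s=0$ are the sums $\sum_k^*c_{kj}$. Hence $h(1,1)=\sum_j^*\sum_k^*c_{kj}$. This completes the proof of Theorem 4.1.2. ∎

## §5. Coinvariants

We now deduce the forms of the theorem given in [KS], 5.2.2 and 5.1.4. This section is not used above.

### 5.1 The isomorphism at $t=1$

**5.1.1** Let $\omega$ be the automorphism of $\mathbf U$ which exchanges $E_i$ with $F_i$ and inverts the $K_\nu$. It reverses the coproduct. Let $W$ be a module whose twist ${}^\omega W$ lies in $\mathcal O$. Put
$$M^-=Y\otimes W,\qquad N^-=Y\dot\otimes W={}^\omega({}^\omega W\dot\otimes{}^\omega Y).$$
By 2.1.2, $M^-$ and $N^-$ have the same quotients by $\mathbf U^+_{\ge n}$, and so the same completion. We write $\langle\ \cdot\ \rangle$ for $\mathbf U$-coinvariants.

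**5.1.2 Corollary.** *If $(X,Y)$ is generic, then $m\otimes y\otimes w\mapsto\sum^*_km^k\otimes y\otimes w$ induces a functorial isomorphism*
$$\langle V\otimes X\otimes Y\otimes W\rangle\simeq\langle(V\dot\otimes X)\otimes(Y\dot\otimes W)\rangle .$$

*Proof.* For any $\mathbf U$-module $L$ of level $\zeta$ we have $ul\otimes w=l\otimes S(u)w$ in $\langle L\otimes W\rangle$. So, for fixed $w$, the class of $l\otimes w$ depends only on the image of $l$ in some $L_n$. Thus the quotient map extends to $\widehat L\otimes W$, and $\langle L\otimes W\rangle$ depends only on the system $(L_n)$ with its $\mathbf U$-action. By 4.3 we get $\langle M\otimes Y\otimes W\rangle\simeq\langle N\otimes Y\otimes W\rangle$. Since $N$ is smooth, the symmetric argument gives $\langle N\otimes M^-\rangle=\langle N\otimes N^-\rangle$, for any $X$ and $Y$. ∎

### 5.2 The meromorphic family

**5.2.1** Let $\langle M,M^-\rangle_t$ be the quotient of $(M\otimes M^-)[t]$ by the vectors of nonzero weight and by the elements
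$$t^{d_i}E_im\otimes m'+K_im\otimes E_im',\qquad F_im\otimes K_i^{-1}m'+t^{d_i}m\otimes F_im' .$$
Define $\langle N,N^-\rangle_t$ in the same way. These are the $\mathbb C[t]$-modules $\langle P\rangle$ and $\langle Q\rangle$ of [KS].

The relations move $\mathbf U^-_j$ from the first factor to the second, and $\mathbf U^+_j$ from the second to the first, at the cost of $t^j$. This has two consequences.

First, both modules are finitely generated. Indeed, in each of them the first factor is generated over $\mathbf U^-$ by a finite-dimensional $\mathbf U^+$-stable subspace, and the second is finitely generated over $\mathbf U^+$.

Second, modulo $t^n$ the quotient maps extend to the completions of the two factors, which are the same for both modules. This gives an isomorphism of $t$-adic completions
$$\xi(m\otimes m')=\sum_{k,j}m^k\otimes m'^{\,j}.$$
It is the inverse of the formal isomorphism of [KS], 5.1.3.

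**5.2.2 Corollary.** *Let $A_{mer}$ be the ring of meromorphic functions on $\mathbb C$ which are regular at $0$. For all $X,Y\in\mathcal D$, the map $\xi$ comes from an isomorphism*
$$\langle M,M^-\rangle_t\otimes A_{mer}\simeq\langle N,N^-\rangle_t\otimes A_{mer}.$$

*Proof.* Multiplication by $t^k$ on $N^k\otimes N^-$ identifies $\langle N,N^-\rangle_t[t^{-1}]$ with $\langle N\otimes N^-\rangle[t,t^{-1}]$. Under this identification
$$\xi(m\otimes y\otimes w)=\sum_kt^k\,m^k\otimes y\otimes w .$$
For fixed $w$, this is a linear image of the series in 4.1.2 a) with $n$ large. Hence it is meromorphic.

The ring $A_{mer}$ is a discrete valuation ring with completion $\mathbb C[[t]]$. A finitely generated module over it is the sum of a free module and a torsion module, and completion does not change the latter. So $\xi$ is defined over $A_{mer}$. It is an isomorphism over $A_{mer}$ because completion is faithfully flat. ∎

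For a generic pair, the value of this family at $t=1$ is the isomorphism 5.1.2. Thus $\sigma^{-1}$ is the constraint constructed in [KS].
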